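# Sliding with heterogeneous Coulomb friction on an elastic half-space: uniqueness, homogenization and optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid indenter slides steadily on a three-dimensional isotropic elastic half-space, with a bounded measurable friction coefficient of arbitrary size. We prove that the contact problem has a unique solution and that the sliding friction law is stable under homogenization. For stationary ergodic coefficients we identify the effective coefficient, and we determine exactly which values it can take when the one-point distribution is prescribed. The proofs treat the pressure as a subsolution for the half-Laplacian with a critical drift.

**Keywords and Phrases:** Coulomb friction, critical non-local operator, Kato's inequality, homogenization, optimal bounds

## 1. Introduction and Main Results

Let a rigid indenter with profile $\psi:\mathbb R^2\to\mathbb R$ slide in the direction of a unit vector $e$ on a homogeneous isotropic elastic half-space. Its surface carries a friction coefficient $f(x)$, so a pressure $p$ is accompanied by the shear traction $fp\,e$. In the frame of the indenter, the Boussinesq–Cerruti formulas [10, Chapter 3] give the inward normal displacement

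$$
K_fp(x):=\frac1{2\pi}\int_{\mathbb R^2}\Big[\frac1{|x-z|}+\gamma f(z)\frac{e\cdot(x-z)}{|x-z|^2}\Big]p(z)\,dz,\qquad \gamma:=\frac{1-2\nu}{2(1-\nu)}>0. \tag{1.1}
$$

Here $\nu\in(-1,\frac12)$ is Poisson's ratio, and units are chosen so that the shear modulus equals $1-\nu$. Given a load $P>0$, the *steady sliding problem* is to find $p\in L^1\cap L^2(\mathbb R^2)$ and an indentation $\delta\in\mathbb R$ such that

$$
p\ge0,\qquad h:=\psi-\delta+K_fp\ge0,\qquad ph=0\ \text{ a.e.},\qquad \int p=P. \tag{1.2}
$$

The function $h$ is the gap between the two bodies. We fix $\kappa\in(0,\infty)$ and write $\mathcal F_\kappa$ for the set of measurable $f:\mathbb R^2\to[0,\kappa]$. On the profile we assume:

**(Hψ)** $\psi$ is locally Lipschitz, $\psi(x)\to\infty$ as $|x|\to\infty$, and $\Delta\psi\le c_0(1+|\psi|)+\mu$ in distributions, where $c_0\ge0$ and $\mu\in W^{-1,\infty}$ is a nonnegative measure with compact support.

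This covers the profiles $|x|^a$ with $a\ge1$, their perturbations by $C_b^2$ roughness, and pyramids whose edges are rounded outside a bounded set. Convexity is not required.

**Theorem 1.1.** *Assume (Hψ). For every $f\in\mathcal F_\kappa$ and $P>0$, problem (1.2) has exactly one solution. It has the following properties.*

*(i) (Regularity) There is $r=r(\gamma\kappa)>2$ such that*
$$
|\delta|+\|p\|_r+\|K_fp\|_{C_b^{1-2/r}}\le C,\qquad \{h=0\}\subset\{|x|\le C\},
$$
*where $C$ depends only on $\gamma,\kappa,\psi,P$.*

*(ii) (Monotonicity) The solutions for loads $P_1\ge P_2$ satisfy $p_1\ge p_2$, $h_1\le h_2$ and $\delta_1\ge\delta_2$.*

The analysis of elastic contact with Coulomb friction goes back to Duvaut and Lions [6]; see [7] for the existence theory with small coefficients. Ballard [1] studied steady sliding with a constant coefficient and showed that, for bounded bodies, uniqueness holds for small friction and can fail otherwise. Without friction, the growth of the contact area with the load is classical [3].

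For a variable coefficient, Ballard and Iurlano [2] formulated three questions. Is the problem well posed? Does the friction law survive homogenization? What is the effective coefficient? They answered them for the elastic half-*plane*, with a convex indenter and a periodic Lipschitz coefficient (piecewise Lipschitz for a flat punch). Their effective coefficient is $\gamma^{-1}\tan\langle\arctan\gamma f\rangle$, where the brackets denote the average. Their method solves a singular integral equation through holomorphic functions and is specific to that dimension. The homogenization results in [8, 17] concern other models, namely periodically distributed cracks and Tresca's law. To our knowledge, the three questions have remained open for the three-dimensional half-space. Theorem 1.1 answers the first, and we now turn to the other two.

Let $(\Omega,\mathbb P)$ be a standard probability space with a measurable, measure preserving, ergodic action $(\tau_x)_{x\in\mathbb R^2}$. Periodic media correspond to a torus. For a function $a$ on $\Omega$, put $a^\varepsilon(x):=a(\tau_{x/\varepsilon}\omega)$. The spectral theorem for the unitary group $a\mapsto a\circ\tau_x$ defines Fourier multipliers on $L^2(\Omega)$. Let $R_e$ be the multiplier with symbol $-i\,e\cdot\xi/|\xi|$, taken to be $0$ at $\xi=0$. For measurable $f:\Omega\to[0,\kappa]$, the cell problem and the effective coefficient are

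$$
m+\gamma R_e(fm)=1,\qquad f_{\rm eff}(e):=\mathbb E[fm]. \tag{1.3}
$$

**Theorem 1.2.** *(i) (Compactness) Every sequence in $\mathcal F_\kappa$ has a subsequence $(f_j)$ for which there is $f_*\in\mathcal F_\kappa$ with the following property. For every $\psi$ satisfying (Hψ) and every $P>0$, the solutions $(p_j,\delta_j)$ for $f_j$ and $(p,\delta)$ for $f_*$ satisfy*
$$
\delta_j\to\delta,\qquad \|h_j-h\|_\infty+\|\nabla(h_j-h)\|_2\to0,\qquad p_j\rightharpoonup p,\quad f_jp_j\rightharpoonup f_*p\ \text{ in }L^2. \tag{1.4}
$$

*(ii) (Ergodic media) Equation (1.3) has a unique solution $m\in L^2(\Omega)$. Almost surely, (1.4) holds for the whole family $f^\varepsilon$ as $\varepsilon\to0$, with $f_*\equiv f_{\rm eff}(e)$, and*
$$
\|p_\varepsilon-p\,m^\varepsilon\|_1\to0. \tag{1.5}
$$
*In particular, the friction force $\int f^\varepsilon p_\varepsilon$ tends to $f_{\rm eff}(e)P$.*

Unlike in the half-plane, $f_{\rm eff}$ depends on the geometry of the pattern. Our last result gives its exact range.

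**Theorem 1.3.** *In the setting of (1.3), $m>0$ a.s. and $f_{\rm eff}(-e)=f_{\rm eff}(e)$. Moreover:*

*(i) (Bounds)*
$$
\frac1\gamma\tan\mathbb E\big[\arctan(\gamma f)\big]\ \le\ f_{\rm eff}(e)\ \le\ \mathbb Ef. \tag{1.6}
$$

*(ii) (Equality) The lower bound is attained if and only if $f$ is invariant under the translations perpendicular to $e$. If $f>0$ a.s., the upper bound is attained if and only if $f$ is invariant under the translations parallel to $e$.*

*(iii) (Optimality) For any prescribed law of $f$ on $[0,\kappa]$, every value in the interval (1.6) is attained by a periodic pattern of stripes with that law.*

**Remark 1.4.** Take $\nu=0$ and mix the coefficients $0$ and $2$ in equal proportions. The possible effective coefficients then fill exactly the interval $[2\sqrt2-2,\,1]$.

**Remark 1.5.** The results concern full sliding, so there are no stick zones. Hypothesis (Hψ) excludes punches with vertical walls, whose pressure need not be square integrable even without friction.

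There are two main difficulties. First, $K_f$ need not be a monotone operator when $f$ varies, so the standard theory of variational inequalities does not give uniqueness. We use instead the identity
$$
-\Delta K_fp=(-\Delta)^{1/2}p-\gamma\, e\cdot\nabla(fp).
$$
The right side is the Fokker–Planck operator of a Cauchy process with a bounded measurable drift. Thus (1.2) becomes a two-phase problem, in which this operator acts on $p$ and the Laplacian acts on $h$. Both satisfy Kato's inequality, and the two inequalities can be combined.

Second, the lower bound in (1.6) is an equality in the half-plane because a certain function $\log Z$ is holomorphic. This fails in three dimensions. We show that $\Delta\log Z$ is nevertheless the sum of a horizontal Jacobian and a term whose imaginary part has a sign (Lemma 3.3).

Section 2 studies the critical operator and proves Theorem 1.1. Section 3 proves Theorems 1.2 and 1.3. We choose coordinates with $e=(-1,0)$. We write $\|\cdot\|_s$ for the norm of $L^s(\mathbb R^2)$ and $v^\pm=\max(\pm v,0)$. Constants $C$ may change from line to line, and are uniform over $f\in\mathcal F_\kappa$.

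## 2. Well-posedness of the sliding problem

### 2.1. Preliminaries

Let $\Lambda=(-\Delta)^{1/2}$ on $\mathbb R^2$, and let $R=\partial_1\Lambda^{-1}$ be the Riesz transform, which is skew-adjoint on $L^2$. Set
$$
T_fv:=v+\gamma R(fv),\qquad \mathscr L_fv:=\Lambda v+\gamma\partial_1(fv).
$$
Then (1.1) reads $K_f=\Lambda^{-1}T_f$, and $-\Delta K_f=\mathscr L_f$. The kernel in (1.1) is bounded by $C|x-z|^{-1}$. The Hardy–Littlewood–Sobolev and Calderón–Zygmund inequalities therefore give, for $1<s<\infty$,

$$
\|K_fv\|_{L^{2,\infty}}\le C\|v\|_1,\qquad \|K_fv\|_4\le C\|v\|_{4/3},\qquad \|\nabla K_fv\|_s\le C_s\|v\|_s. \tag{2.1}
$$

Let $\mathcal H$ be the space of functions $\varphi=c+\varphi_0$ with $c\in\mathbb R$, $\varphi_0\in L^4$ and $\nabla\varphi_0\in L^2$. It contains $H^1$ and is stable under composition with Lipschitz functions. The space $C_c^\infty$ is dense among the $\varphi_0$ for the norm $\|\varphi_0\|_4+\|\nabla\varphi_0\|_2$. Hence, for $\varphi\in\mathcal H$,
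$$
\Lambda\varphi=\lim_{y\downarrow0}y^{-1}(\varphi-e^{-y\Lambda}\varphi)\ \text{ in }L^2,\qquad \|\Lambda\varphi\|_2=\|\nabla\varphi\|_2 .
$$
For $v\in L^2$ and $\varphi\in\mathcal H$ define
$$
\langle\mathscr L_fv,\varphi\rangle:=\int v\,(\Lambda\varphi-\gamma f\partial_1\varphi).
$$
This is a bounded linear functional of $\nabla\varphi\in L^2$. If also $v\in L^1$, then

$$
\langle\mathscr L_fv,\varphi\rangle=\int\nabla K_fv\cdot\nabla\varphi. \tag{2.2}
$$

For $\varphi\ge0$ put
$$
J\varphi(x):=\frac1{2\pi}\int\frac{\varphi(z)}{|x-z|^3}\,dz\in[0,\infty].
$$
Finally, fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and let $\chi_n=\chi(\cdot/n)$.

**Lemma 2.1.** *Let $f\in\mathcal F_\kappa$ and $v\in L^2$.*

*(i) If $0\le\varphi\in\mathcal H$, then $\nabla\varphi=0$ and $\Lambda\varphi=-J\varphi$ a.e. on $\{\varphi=0\}$. If in addition $v\ge0$ and $v\varphi=0$ a.e., then*
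$$
\langle\mathscr L_fv,\varphi\rangle=-\int\varphi\,Jv\le0 .
$$

*(ii) Suppose $\mathscr L_fv\le\sigma$ in distributions, with $\sigma$ a finite nonnegative measure. Then $\mathscr L_fv$ is a measure of total variation at most $2\sigma(\mathbb R^2)$. For bounded continuous $\varphi\in\mathcal H$, the pairing $\langle\mathscr L_fv,\varphi\rangle$ is the integral of $\varphi$ against this measure.*

*Proof.* (i) The assertion about $\nabla\varphi$ is standard. Where $\varphi(x)=0$,
$$
y^{-1}(\varphi-e^{-y\Lambda}\varphi)(x)=-\frac1{2\pi}\int\frac{\varphi(z)\,dz}{(|x-z|^2+y^2)^{3/2}},
$$
which tends to $-J\varphi(x)$ by monotone convergence. Tonelli's theorem gives the last assertion.

(ii) The distribution $\sigma-\mathscr L_fv$ is a nonnegative Radon measure. Since $\nabla\chi_n\rightharpoonup0$ in $L^2(\mathbb R^2)$, we have $\langle\mathscr L_fv,\chi_n\rangle\to0$. So this measure has mass $\sigma(\mathbb R^2)$, which gives the bound. The pairing agrees with the integral on $\chi_n\varphi$, by mollification. Now let $n\to\infty$, using $\nabla(\chi_n\varphi)\rightharpoonup\nabla\varphi$ in $L^2$. ∎

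### 2.2. Estimates for the critical operator

The drift in $\mathscr L_f$ has the same order as $\Lambda$, so we keep a frozen drift in the principal part, as is done for Hölder coefficients in [15, 16]. Here one constant drift suffices for the whole plane, and the Neumann series converges as in the arguments of Bojarski [4] and Meyers [11]. For $0\le\lambda\le1$ let $D_\lambda:=1+\Lambda-\lambda\Delta$.

**Lemma 2.2.** *There are $r\in(2,4)$ and $C$, depending only on $\gamma\kappa$, with the following property. Let $Y$ be $R$ or $\partial_1D_\lambda^{-1}$, and let $f\in\mathcal F_\kappa$. Then $I+\gamma Yf$ is invertible on $L^s$ for $2\le s\le r$. The inverses have norm at most $C$ and agree on the intersections of these spaces.*

*Proof.* Put $b=\gamma\kappa/2$ and $\tilde Y=(I+bY)^{-1}Y$. Then
$$
I+\gamma Yf=(I+bY)\big(I+\tilde Y(\gamma f-b)\big),\qquad |\gamma f-b|\le b .
$$
The symbol of $Y$ is $it(\xi)$ with $t$ real and $|t|\le1$. Therefore
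$$
b\,\|\tilde Y\|_{L^2\to L^2}\le \frac b{\sqrt{1+b^2}}<1 .
$$
By Mikhlin's theorem, $(I+bY)^{-1}$ and $\tilde Y$ are bounded on $L^4$, uniformly in $\lambda$. By Riesz–Thorin interpolation, $b\|\tilde Y\|_{L^s\to L^s}$ is bounded by a constant less than $1$ for $s$ in some interval $[2,r]$. A Neumann series inverts the second factor. ∎

**Lemma 2.3.** *Let $f\in\mathcal F_\kappa$ and $v\in L^2$.*

*(i) If $0\le\lambda\le1$ and $v+\mathscr L_fv-\lambda\Delta v\le G$ with $G\in H^{-1}\cap W^{-1,r}$, then $\|v^+\|_r\le C\|G\|_{W^{-1,r}}$.*

*(ii) If $S:=\mathscr L_fv$ is a finite measure, then, in distributions,*
$$
\mathscr L_fv^++1_{\{v<0\}}Jv^+\le S^+. \tag{2.3}
$$

*Proof.* We begin with an approximation valid for any $v\in L^2$. Put
$$
Y=\partial_1D_\lambda^{-1},\qquad w=v+\gamma Y(fv),\qquad F=D_\lambda w=v+\mathscr L_fv-\lambda\Delta v.
$$
Let $\rho_k$ be standard mollifiers and $f_k=f*\rho_k$. Define $v_k$ by $(I+\gamma Yf_k)v_k=w*\rho_k$. Then
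$$
(I+\gamma Yf_k)(v_k-v)=w*\rho_k-w+\gamma Y\big((f-f_k)v\big),
$$
so $v_k\to v$ in $L^2$ by Lemma 2.2. The derivatives of $f_k$ are bounded, so difference quotients and Lemma 2.2 give $v_k\in H^2$. Also
$$
v_k+\mathscr L_{f_k}v_k-\lambda\Delta v_k=F*\rho_k .
$$
By Lemma 2.1(i), $\mathscr L_{f_k}v_k^+=-Jv_k^+$ a.e. on $\{v_k\le0\}$. On $\{v_k>0\}$ the same lemma gives
$$
\mathscr L_{f_k}v_k^+=\mathscr L_{f_k}v_k-Jv_k^-\le\mathscr L_{f_k}v_k .
$$
Together with the classical Kato inequality $\Delta v_k^+\ge1_{\{v_k>0\}}\Delta v_k$, this yields

$$
\mathscr L_{f_k}v_k^+-\lambda\Delta v_k^++1_{\{v_k\le0\}}Jv_k^+\le1_{\{v_k>0\}}(F*\rho_k-v_k). \tag{2.4}
$$

(i) Suppose first that $G=0$. Then $F\le0$, and the right side of (2.4) is at most $-v_k^+$. Testing with $\chi_n$ and letting $n\to\infty$ gives $v_k^+=0$. Hence $v\le0$.

In general, $\bar v=(I+\gamma Yf)^{-1}D_\lambda^{-1}G\in L^2\cap L^r$ solves the equation with right side $G$. Lemma 2.2 and Mikhlin's theorem give $\|\bar v\|_r\le C\|G\|_{W^{-1,r}}$, uniformly in $\lambda$. The first case shows that $v\le\bar v$.

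(ii) Take $\lambda=0$. The right side of (2.4) is at most $S^+*\rho_k+|v*\rho_k-v_k|$. Test with a nonnegative function in $C_c^\infty$, and pass to the limit along a subsequence on which $v_k\to v$ a.e. Fatou's lemma for the double integral in the third term gives (2.3). ∎

### 2.3. A priori estimates for the pressure

We assume (Hψ) from now on. Constants may depend on $\psi$ and $P$.

**Lemma 2.4.** *Fix $\delta_0\in\mathbb R$. For $\|p\|_1\le P$, let $u=K_fp$ and $g=(1+|\psi|+|u|)1_{\{\psi+u\le\delta_0\}}$. Then, uniformly in $p$ and $f$,*
$$
\|g\|_1+\|g\|_{4/3}\le C,\qquad \lim_{n\to\infty}\int_{|x|>n}g=0 .
$$

*Proof.* Let $\Sigma=\{\psi+u\le\delta_0\}$. On $\Sigma\cap\{|x|>n\}$ we have $|u|\ge\inf_{|x|>n}\psi-\delta_0$. By (2.1), the measure of this set tends to $0$ uniformly, and so $|\Sigma|\le C$. On $\Sigma$ we also have $|\psi|\le C+|u|$. Finally, the weak $L^2$ bound gives $\int_A|u|^s\le C_s|A|^{1-s/2}$ for $1\le s<2$ and every measurable set $A$. ∎

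For $0\le\lambda\le1$, call $(p,\delta)$ a *$\lambda$-solution* if $0\le p\in L^1\cap L^2$, $\int p=P$, and the gap $h=\psi-\delta+K_fp$ satisfies
$$
p=0\ \text{ a.e. on }\{h>0\},\qquad h^-=\lambda p .
$$
For $\lambda=0$ this is (1.2), and for $\lambda>0$ it is the usual penalization. The estimate below rests on an inequality of Lewy–Stampacchia type. Such inequalities are also used for the half-plane in [2].

**Proposition 2.5.** *Every $\lambda$-solution satisfies, with $C$ independent of $\lambda$,*
$$
|\delta|+\|p\|_r+\|K_fp\|_{C_b^{1-2/r}}\le C,\qquad \{h\le0\}\subset\{|x|\le C\}.
$$
*If $\lambda=0$, then $\mathscr L_fp$ is a measure of total variation at most $C$.*

*Proof.* Put $u=K_fp$. Averaging $h\ge-p$ over the unit disc and using (2.1), we find $\delta\le\delta_0$ for a constant $\delta_0$. By Lemma 2.4, the function $g_0=c_0(1+|\psi|)1_{\{h\le0\}}$ is bounded in $L^1\cap L^{4/3}$. We claim that

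$$
\mathscr L_fp-\lambda\Delta p\le\mu+g_0. \tag{2.5}
$$

Note that $h\in H^1_{\rm loc}$. Let $0\le\varphi\in C_c^\infty$ and $\theta_\eta=\min(h^+/\eta,1)$. Since $p\,\theta_\eta=0$, Lemma 2.1(i) gives $\langle\mathscr L_fp,\varphi\theta_\eta\rangle\le0$. By (2.2), (Hψ) and $\nabla h\cdot\nabla\theta_\eta\ge0$,
$$
\begin{aligned}
\langle\mathscr L_fp,\varphi(1-\theta_\eta)\rangle
&=\int(\nabla h-\nabla\psi)\cdot\nabla\big(\varphi(1-\theta_\eta)\big)\\
&\le\int(1-\theta_\eta)\nabla h\cdot\nabla\varphi+\int\varphi\,d\mu+c_0\int(1+|\psi|)(1-\theta_\eta)\varphi .
\end{aligned}
$$
As $\eta\downarrow0$, the first integral on the right tends to $-\int\nabla h^-\cdot\nabla\varphi=\lambda\int p\,\Delta\varphi$. The last term tends to $\int g_0\varphi$. This proves (2.5).

Since $L^{4/3}\subset H^{-1}\cap W^{-1,r}$, Lemma 2.3(i) applies with $G=p+\mu+g_0$. It gives
$$
\|p\|_r\le C(1+\|p\|_{4/3}).
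$$
Interpolating with $\|p\|_1=P$, we get $\|p\|_r\le C$. Now (2.1) and Morrey's inequality bound $u$ in $C_b^{1-2/r}$. Hence $\{h\le0\}\subset\{\psi\le C\}$, which is bounded. The set $\{h\le0\}$ is not empty, so $\delta\ge\inf\psi-\|u\|_\infty$. The last assertion follows from (2.5) and Lemma 2.1(ii). ∎

### 2.4. Proof of Theorem 1.1

**Existence.** Fix $\lambda\in(0,1]$ and let $\mathcal C=\{p\in L^1:p\ge0,\ \int p=P\}$. For $p\in\mathcal C$ and $u=K_fp$, consider
$$
\delta\mapsto\int(\delta-\psi-u)^+ .
$$
This function is finite by Lemma 2.4, continuous, and strictly increasing where it is positive. It is at least $\pi\delta-C$, by integration over the unit disc. For $t=\inf\psi-\delta>0$ it is at most $\int(|u|-t)^+\le C/t$. So it takes the value $\lambda P$ at a unique point $\delta(p)$, and $\delta(p)$ is bounded on $\mathcal C$. Define
$$
\Phi(p):=\lambda^{-1}\big(\delta(p)-\psi-K_fp\big)^+\in\mathcal C .
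$$

The operator $K_f:L^1\to L^1_{\rm loc}$ is compact, by the Kolmogorov–Riesz criterion. Thus any sequence in $\mathcal C$ has a subsequence along which $K_fp_n$ converges a.e. and $\delta(p_n)$ converges. By Lemma 2.4 and Vitali's theorem, $\Phi(p_n)$ then converges in $L^1$. So $\Phi(\mathcal C)$ is relatively compact. The same argument and the uniqueness of $\delta(p)$ show that $\Phi$ is continuous. Schauder's theorem gives a fixed point $p_\lambda$.

By Lemma 2.4, $p_\lambda\in L^{4/3}$, so $K_fp_\lambda\in L^4$. Moreover $p_\lambda\le\lambda^{-1}(C+|K_fp_\lambda|)$, and $p_\lambda$ vanishes outside a set of finite measure. Hence $p_\lambda\in L^2$, and $(p_\lambda,\delta(p_\lambda))$ is a $\lambda$-solution.

By Proposition 2.5, the $p_\lambda$ are supported in a fixed disc. Along a sequence $\lambda\to0$ we have $p_\lambda\rightharpoonup p$ in $L^r$, $\delta(p_\lambda)\to\delta$, and $K_fp_\lambda\to K_fp$ locally uniformly. The relations $h_\lambda^-=\lambda p_\lambda$ and $\int p_\lambda h_\lambda\le0$ give $h\ge0$ and $\int ph\le0$. So $(p,\delta)$ solves (1.2). Proposition 2.5 gives (i) for every solution.

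**Uniqueness and monotonicity.** Let $(p_1,\delta_1)$ and $(p_2,\delta_2)$ be solutions with loads $P_1$ and $P_2$. Put
$$
v=p_1-p_2,\qquad \zeta=h_2-h_1=\delta_1-\delta_2-K_fv,\qquad S=\mathscr L_fv=\Delta\zeta .
$$
By Proposition 2.5, $\zeta\in\mathcal H$ is bounded and continuous, and $S$ is a finite measure. Where $\zeta>0$ we have $h_2>0$, hence $p_2=0$. Arguing likewise where $\zeta<0$, we obtain

$$
v^-=0\ \text{ a.e. on }\{\zeta>0\},\qquad v^+=0\ \text{ a.e. on }\{\zeta<0\}. \tag{2.6}
$$

For $\eta>0$ set
$$
a_\eta=\min(\zeta^+/\eta,1),\qquad b_\eta=\min(\zeta^-/\eta,1),\qquad c_\eta=1-a_\eta-b_\eta,\qquad I_\eta=\frac1\eta\int_{\{0<\zeta<\eta\}}|\nabla\zeta|^2 .
$$
The first three functions are nonnegative, bounded and continuous, and belong to $\mathcal H$. From (2.6), (2.2) and Lemma 2.1(i),
$$
\langle\mathscr L_fv^+,a_\eta\rangle=\langle\mathscr L_fv,a_\eta\rangle+\langle\mathscr L_fv^-,a_\eta\rangle\le-I_\eta,\qquad 
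\langle\mathscr L_fv^+,b_\eta\rangle=-\int b_\eta Jv^+ .
$$
From (2.3) and Lemma 2.1(ii),
$$
\langle\mathscr L_fv^+,c_\eta\rangle\le\int c_\eta\,dS^+-\int_{\{v<0\}}c_\eta Jv^+ .
$$
The three pairings add up to $\langle\mathscr L_fv^+,1\rangle=0$. Let $A=\{\zeta<0\}\cup\{v<0\}$. As $\eta\downarrow0$, we have $c_\eta\to1_{\{\zeta=0\}}$ everywhere. By (2.6), also $b_\eta+1_{\{v<0\}}c_\eta\to1_A$ a.e. Fatou's lemma gives

$$
\int_AJv^++\liminf_{\eta\downarrow0}I_\eta\le S^+(\{\zeta=0\}). \tag{2.7}
$$

We bound the right side by a form of Kato's inequality for the Laplacian with measure data; compare [5]. For $\varphi\in C_c^\infty$ with $0\le\varphi\le1$,
$$
\int\varphi c_\eta\,dS=-\int\nabla\zeta\cdot\nabla(\varphi c_\eta)\le I_\eta-\int c_\eta\nabla\zeta\cdot\nabla\varphi .
$$
The last integral tends to $0$, because $\nabla\zeta=0$ a.e. on $\{\zeta=0\}$. Letting $\eta\downarrow0$ and taking the supremum over $\varphi$, we get
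$$
S^+(\{\zeta=0\})\le\liminf_{\eta\downarrow0}I_\eta .
$$
So (2.7) gives $\int_AJv^+=0$.

If $v^+\not\equiv0$, then $Jv^+>0$ everywhere, and $A$ is a null set. In that case $v\ge0$, $\zeta\ge0$ and $P_1>P_2$. The same statement holds with the two solutions exchanged.

Consequently $P_1=P_2$ forces $v=0$. Then $\delta_1=\delta_2$, since both gaps vanish a.e. on $\{p_1>0\}$. If $P_1>P_2$, then $v^+\not\equiv0$, so $p_1\ge p_2$ and $h_1\le h_2$. Letting $|x|\to\infty$ in $\zeta\ge0$ gives $\delta_1\ge\delta_2$. ∎

## 3. Homogenization of the friction coefficient

### 3.1. Compactness and correctors

In analogy with the notion of Murat and Tartar [13], we say that $f_j$ *H-converges* to $f_*$ if, for every $g\in L^2$,
$$
T_{f_j}^{-1}g\rightharpoonup T_{f_*}^{-1}g\qquad\text{and}\qquad f_jT_{f_j}^{-1}g\rightharpoonup f_*T_{f_*}^{-1}g\quad\text{in }L^2 .
$$

**Lemma 3.1.** *Every sequence in $\mathcal F_\kappa$ has a subsequence that H-converges to some $f_*\in\mathcal F_\kappa$.*

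*Proof.* By Lemma 2.2 and a diagonal argument, there are a subsequence and bounded linear operators $\mathcal A,\mathcal B$ on $L^2$ such that, for every $g$,
$$
v_j:=T_{f_j}^{-1}g\rightharpoonup v:=\mathcal Ag,\qquad q_j:=f_jv_j\rightharpoonup q:=\mathcal Bg .
$$
Then $v+\gamma Rq=g$. With $w_j=q_j-q$, we therefore have $v_j-v=-\gamma Rw_j$.

For $\varphi\in C_c^\infty$, the commutator $\varphi R-R\varphi$ is compact on $L^2$ [14]. Since $R$ is skew-adjoint and $w_j\rightharpoonup0$,
$$
\int\varphi\,(v_j-v)w_j=-\frac\gamma2\int w_j\,(\varphi R-R\varphi)w_j\to0 .
$$
Thus $v_jq_j\to vq$ in distributions. From $q_j^2\le\kappa v_jq_j$ and weak lower semicontinuity, $q^2\le\kappa vq$ a.e. So $q=0$ where $v=0$, and $q/v\in[0,\kappa]$ elsewhere. In particular $|\mathcal Bg|\le\kappa|\mathcal Ag|$ a.e.

Apply this inequality to $g-tg'$ for all rational $t$. By continuity in $t$, outside a single null set,
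$$
|\mathcal Bg-t\,\mathcal Bg'|\le\kappa\,|\mathcal Ag-t\,\mathcal Ag'|\qquad\text{for all }t\in\mathbb R .
$$
Choosing $t=\mathcal Ag(x)/\mathcal Ag'(x)$ shows that the ratios $\mathcal Bg/\mathcal Ag$ and $\mathcal Bg'/\mathcal Ag'$ agree a.e. where both are defined.

Take a dense sequence $(g_i)$ in $L^2$. Define $f_*=\mathcal Bg_i/\mathcal Ag_i$ on $\{\mathcal Ag_i\ne0\}$, and $f_*=0$ outside the union of these sets. Then $f_*\in\mathcal F_\kappa$ and $\mathcal B=f_*\mathcal A$. Hence $T_{f_*}\mathcal A=I$, and $\mathcal A=T_{f_*}^{-1}$. ∎

We now pass to the stationary setting, and use the symbols $\partial_j$, $\Lambda$ and $R=R_e$ for the multipliers on $L^2(\Omega)$ as well. By ergodicity, the kernel of $\Lambda$ consists of the constants. The $L^2$ part of the proof of Lemma 2.2 applies without change, so (1.3) has a unique solution $m$, and $\mathbb Em=1$. Put $q=fm$ and $f_{\rm eff}=\mathbb Eq$.

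We use the ergodic theorem in the following form [9, Chapter 7]: for $a\in L^s(\Omega)$ with $s\in\{1,2\}$, almost surely $a^\varepsilon\rightharpoonup\mathbb Ea$ in $L^s_{\rm loc}$. The next proof follows the method of oscillating test functions [13].

**Lemma 3.2.** *Almost surely, $f^\varepsilon$ H-converges to the constant $f_{\rm eff}$, and*
$$
\big\|T_{f^\varepsilon}^{-1}T_{f_{\rm eff}}\varphi-\varphi\,m^\varepsilon\big\|_2\to0\qquad\text{for all }\varphi\in C_c^\infty. \tag{3.1}
$$

*Proof.* The functions $w=\int\rho(x)\,w_0\circ\tau_x\,dx$, with $\rho\in C_c^\infty$ and $w_0\in L^\infty(\Omega)$, are dense in the domain of $\Lambda$ for the graph norm. The range of $\Lambda$ is dense among the functions of mean zero. Given $\eta>0$, we can therefore choose such a $w$ with

$$
\|f_{\rm eff}+\Lambda w-q\|_{L^2(\Omega)}\le\eta,\qquad \|1-\gamma\partial_1w-m\|_{L^2(\Omega)}\le\gamma\eta. \tag{3.2}
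$$

The second inequality follows from the first by applying $\gamma R$.

Let $W_\varepsilon=\varepsilon w^\varepsilon$. This function is smooth with bounded derivatives, and $|W_\varepsilon|\le C_w\varepsilon$, $|\nabla W_\varepsilon|\le C_w$. The singular integral formula for $\Lambda$ gives $\Lambda W_\varepsilon=(\Lambda w)^\varepsilon$ and
$$
\Lambda(\varphi W_\varepsilon)-\varphi(\Lambda w)^\varepsilon
=W_\varepsilon\Lambda\varphi-\frac1{2\pi}\int\frac{\big(\varphi-\varphi(\cdot+z)\big)\big(W_\varepsilon-W_\varepsilon(\cdot+z)\big)}{|z|^3}\,dz .
$$
By Minkowski's inequality, the $L^2$ norm of the right side is at most
$$
C_{w,\varphi}\Big(\varepsilon+\int\frac{\min(|z|,1)\min(|z|,\varepsilon)}{|z|^3}\,dz\Big),
$$
which tends to $0$. Also $\partial_1(\varphi W_\varepsilon)-\varphi(\partial_1w)^\varepsilon\to0$ in $L^2$.

Define
$$
v_\varepsilon=\varphi-\gamma\partial_1(\varphi W_\varepsilon),\qquad n_\varepsilon=f_{\rm eff}\varphi+\Lambda(\varphi W_\varepsilon).
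$$
Since $R\Lambda=\partial_1$, we have $v_\varepsilon+\gamma Rn_\varepsilon=T_{f_{\rm eff}}\varphi$. By (3.2) and the ergodic theorem, almost surely and for all $\varphi$,
$$
\limsup_{\varepsilon\to0}\big(\|v_\varepsilon-\varphi m^\varepsilon\|_2+\|n_\varepsilon-\varphi q^\varepsilon\|_2\big)\le(1+\gamma)\eta\|\varphi\|_2 .
$$
Letting $\eta\to0$ along a sequence, we find $T_{f^\varepsilon}(\varphi m^\varepsilon)\to T_{f_{\rm eff}}\varphi$ in $L^2$. Lemma 2.2 now gives (3.1). Finally, $\varphi m^\varepsilon\rightharpoonup\varphi$ and $\varphi q^\varepsilon\rightharpoonup f_{\rm eff}\varphi$. As $T_{f_{\rm eff}}C_c^\infty$ is dense in $L^2$, H-convergence follows. ∎

### 3.2. Proof of Theorem 1.2

Suppose that $f_j$ H-converges to $f_*$, and put $u_j=K_{f_j}p_j$. By Proposition 2.5, all $p_j$ are supported in one disc $B$, so $u_j(x)\to0$ as $|x|\to\infty$, uniformly in $j$. Along a subsequence, $p_j\rightharpoonup p$ in $L^r$, $\delta_j\to\delta$, and $u_j\to u$ uniformly. By (2.2), Lemma 2.1(ii) and the total variation bound in Proposition 2.5,
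$$
\|\nabla(u_j-u_l)\|_2^2=\int(u_j-u_l)\,d\big(\mathscr L_{f_j}p_j-\mathscr L_{f_l}p_l\big)\le C\|u_j-u_l\|_\infty .
$$
Hence $\nabla u_j$ converges in $L^2$, and $T_{f_j}p_j=\Lambda u_j$ converges in $L^2$ to some $g$. By Lemma 2.2,

$$
\|p_j-T_{f_j}^{-1}g\|_2\to0. \tag{3.3}
$$

H-convergence gives $g=T_{f_*}p$ and $f_jp_j\rightharpoonup f_*p$. It follows that $u=K_{f_*}p$. The conditions in (1.2) pass to the limit because the gaps converge uniformly. So $(p,\delta)$ is the solution for $f_*$, and by uniqueness the whole sequence converges. With Lemmas 3.1 and 3.2, this proves (1.4) in both parts of the theorem.

For (1.5), let $\varphi\in C_c^\infty$. Both $p_\varepsilon$ and $pm^\varepsilon$ vanish outside $B$, and $m^\varepsilon$ is bounded in $L^2(B)$. By (3.3), (3.1) and Lemma 2.2,
$$
\limsup_{\varepsilon\to0}\|p_\varepsilon-pm^\varepsilon\|_1\le C\|p-\varphi\|_2 .
$$
The right side can be made arbitrarily small. ∎

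### 3.3. Proof of Theorem 1.3

We first note that $m\ge0$. Indeed, take $\psi=|x|^2$. Since $p_\varepsilon\ge0$, (1.5) gives $\int p\,(m^-)^\varepsilon\to0$. By the ergodic theorem, this limit equals $P\,\mathbb Em^-$.

Let $R'$ be the multiplier with symbol $i\xi_2/|\xi|$, taken to be $0$ at $\xi=0$. For $y>0$ define
$$
M=e^{-y\Lambda}m,\qquad Q=\gamma e^{-y\Lambda}q,\qquad V=-\gamma R'e^{-y\Lambda}q .
$$
Evaluated at $\tau_x\omega$, these are almost surely smooth harmonic functions of $(x,y)$ in the upper half-space. They are stationary in $x$, and all their derivatives are bounded in $L^2(\Omega)$, locally uniformly in $y>0$. In this subsection subscripts denote derivatives, and $\nabla,\Delta$ act in all three variables.

Since $m=1-\gamma Rq$, a comparison of symbols shows that $(M,V,Q)$ is a conjugate harmonic system in the sense of Stein and Weiss [12]:

$$
M_y=Q_1,\qquad V_1=M_2,\qquad V_y=Q_2,\qquad M_1+V_2+Q_y=0. \tag{3.4}
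$$

The Poisson kernel is positive, so $M\ge0$ and $0\le Q\le\gamma\kappa M$.

As in the translation method for bounds on composites [13], we now use a null Lagrangian to remove the terms that have no sign.

**Lemma 3.3.** *For $\eta>0$, let $Z=M+\eta+iQ$ and $\ell(y)=\mathbb E\log Z$, with the principal logarithm. Then*

$$
\Delta\log Z=\frac{|\nabla V|^2}{Z^2}-2\Big[\partial_1\Big(\frac{V_2}Z\Big)-\partial_2\Big(\frac{V_1}Z\Big)\Big],\qquad 
\ell''(y)=\mathbb E\,\frac{|\nabla V|^2}{Z^2}. \tag{3.5}
$$

*Proof.* Since $Z$ is harmonic, $\Delta\log Z=-(Z_1^2+Z_2^2+Z_y^2)/Z^2$. By (3.4), $Z_y=-i(Z_1+V_2)$ and $Z_2=V_1+iV_y$. Therefore
$$
Z_1^2+Z_y^2=-2V_2Z_1-V_2^2,\qquad Z_2^2=2V_1Z_2-V_1^2-V_y^2 .
$$
Their sum is $2(V_1Z_2-V_2Z_1)-|\nabla V|^2$. The bracket in (3.5) equals $(V_1Z_2-V_2Z_1)/Z^2$, which proves the first identity.

Because $|Z|\ge\eta$, every term is integrable on $\Omega$, locally uniformly in $y$. An integrable horizontal derivative of an integrable stationary field has mean zero. Taking expectations gives the second identity. ∎

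*Proof of Theorem 1.3.* Write $Z=|Z|e^{i\theta}$. Then $0\le\theta\le\theta_0:=\arctan(\gamma\kappa)<\pi/2$. The logarithm is Lipschitz on $\{\operatorname{Re}z\ge\eta\}$. So, by the spectral theorem and ergodicity, $\ell$ is bounded and
$$
\ell(0+)=\mathbb E\log(m+\eta+i\gamma fm),\qquad \ell(\infty)=\log(1+\eta+i\gamma f_{\rm eff}).
$$

**Positivity of $m$.** By (3.5),
$$
\operatorname{Re}(e^{i\theta_0}\ell'')=\mathbb E\big[|\nabla V|^2|Z|^{-2}\cos(\theta_0-2\theta)\big]\ge0 .
$$
A bounded convex function on $(0,\infty)$ is nonincreasing. Comparing the values of $\operatorname{Re}(e^{i\theta_0}\ell)$ at $0$ and at $\infty$ gives
$$
\cos\theta_0\ \mathbb E\log|m+\eta+i\gamma fm|\ge-\pi/2 .
$$
The integrand equals $\log\eta$ on $\{m=0\}$, and its positive part has bounded expectation for $\eta\le1$. Letting $\eta\downarrow0$, we conclude that $m>0$ a.s.

**The lower bound.** By (3.5), $\operatorname{Im}\ell$ is concave. A bounded concave function $k$ on $(0,\infty)$ satisfies $k(\infty)-k(0+)=-\int_0^\infty yk''(y)\,dy$. Hence

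$$
\arctan\frac{\gamma f_{\rm eff}}{1+\eta}-\mathbb E\arctan\frac{\gamma fm}{m+\eta}
=2\int_0^\infty y\ \mathbb E\,\frac{(M+\eta)\,Q\,|\nabla V|^2}{|Z|^4}\,dy\ \ge0. \tag{3.6}
$$

Since $m>0$, the left side tends to $\arctan(\gamma f_{\rm eff})-\mathbb E\arctan(\gamma f)$ as $\eta\downarrow0$. This proves the lower bound in (1.6).

If $f$ is invariant under translations in $x_2$, then so is $m$, by uniqueness in (1.3). Then $V=0$, and (3.6) gives equality.

Conversely, suppose that equality holds. We may assume $f\not\equiv0$. Then $M,Q>0$ a.s. for $y>0$, by ergodicity and the strict positivity of the Poisson kernel. Fatou's lemma in (3.6) gives $\nabla V=0$, so $M_2=Q_2=0$ by (3.4). Letting $y\downarrow0$, we see that $m$, $q$ and $f=q/m$ are invariant under translations in $x_2$.

**The upper bound.** Since $\mathbb E[qRq]=0$, multiplying (1.3) by $q$ gives $\mathbb E[fm^2]=f_{\rm eff}$. Therefore
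$$
\mathbb Ef-f_{\rm eff}=\mathbb E\big[f(m-1)^2\big]\ge0 .
$$
When $f>0$ a.s., equality is equivalent to $m=1$, that is, to $Rf=0$. This says that the spectral measure of $f$ is carried by $\{\xi_1=0\}$, which is invariance under translations in $x_1$. This completes (i) and (ii).

**Reversal of the direction.** Let $\tilde m$ solve the cell problem for $-e$, and put $\tilde q=f\tilde m$. Then $\tilde m=1+\gamma R\tilde q$. Computing $\mathbb E[fm\tilde m]$ in two ways gives
$$
\mathbb Eq+\gamma\,\mathbb E[qR\tilde q]=\mathbb E\tilde q-\gamma\,\mathbb E[\tilde qRq].
$$
As $R$ is skew-adjoint, $\mathbb Eq=\mathbb E\tilde q$.

**Optimality.** Let $\vartheta$ be a unit vector with $c:=e\cdot\vartheta\in[0,1]$. Take $\Omega=\mathbb R/\mathbb Z$ with $\tau_x\omega=\omega+x\cdot\vartheta$, and choose $f$ on $\Omega$ with the prescribed law. The spectrum of this action lies on the line $\mathbb R\vartheta$, so $R_e=cR_\vartheta$.

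For $c>0$, (1.3) is thus the cell problem for the direction $\vartheta$, with $\gamma$ replaced by $c\gamma$. The equality case of the lower bound applies to that problem and gives
$$
f_{\rm eff}(e)=\frac1{c\gamma}\tan\mathbb E\big[\arctan(c\gamma f)\big].
$$
For $c=0$ we have $m=1$ and $f_{\rm eff}(e)=\mathbb Ef$, which is also the limit of this expression as $c\downarrow0$. So $f_{\rm eff}(e)$ is continuous in $c\in[0,1]$, and its values at the endpoints are the two bounds in (1.6). This proves (iii). ∎
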